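# A short proof of the Bradford–Thom theorem on laws for groups of Lie type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bradford and Thom determined, up to logarithmic factors, the length of the shortest law of a finite simple group of any fixed Lie type other than Suzuki type. We give a short proof of their full theorem. It uses neither the classification of finite simple groups nor any classification of maximal subgroups, and it has no induction over subgroups. The upper bound comes from a general result: a finite linear group of bounded dimension has a law whose length is nearly linear in the largest field size of its $\mathrm{PSL}_2$ and Suzuki sections.

## 1. Introduction

Let $\mathcal F$ be the free group on $x,y$. A *law* for a group $G$ is a nontrivial $w\in\mathcal F$ killed by every homomorphism $\mathcal F\to G$. A *section* of $G$ is a quotient of a subgroup. Laws pass to sections. Logarithms are to base 2.

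Let $X(q)$ be a finite simple group of Lie type $X$ in characteristic $p$, with the convention ${}^2A_l(q)=\mathrm{PSU}_{l+1}(q)$. Its *rank* $l$ is the subscript of $X$. Define $a=a(X,p)$ by the following table.

| $X$ | $a$ |
|---|---|
| $A_l,\ {}^2A_l$ | $\lfloor (l+1)/2\rfloor$ |
| $B_l$ | $2\lfloor l/2\rfloor$ if $l\ge3$ and $q$ is odd; otherwise $l$ |
| $C_l$ | $l$ |
| $D_l$ | $l-2$ if $l\ge4$ is even and $q$ is odd; otherwise $l-1$ |
| ${}^2D_l$ | $2\lfloor l/2\rfloor$ |
| $G_2,\ {}^2G_2,\ {}^2B_2$ | $1$ |
| ${}^2F_4$ | $2$ |
| ${}^3D_4$ | $3$ |
| $F_4,\ E_6,\ {}^2E_6$ | $4$ |
| $E_7,\ E_8$ | $7$ |

**Theorem A** (Bradford–Thom [BT, Theorem 1.1]). *The group $G=X(q)$ has a law of length $O_X(q^a(\log q)^{O_X(1)})$. Every law for $G$ has length $\Omega(q^a)$, unless $G={}^2B_2(q)=\mathrm{Sz}(q)$, in which case every law has length $\Omega(q^{1/2})$.*

### Previous work

Hadad [H] proved the lower bound $(q-1)/3$ for $\mathrm{PSL}_2(q)$. The lower bound for Suzuki groups comes from work of Jones [J]; see [BGT2, Lemma 3.4]. Kozma and Thom [KT] proved the upper bound $q^{O(l)}$. They also constructed laws for symmetric groups from random walks. In [KT, §6] they suggested treating groups of Lie type by diameter bounds together with an induction based on the work of Larsen and Pink.

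To my knowledge, the only previous proof of Theorem A is that of [BT]. It handles generating pairs by random walks, using a density estimate proved family by family. It handles the other pairs by induction through maximal subgroups. That induction requires the classification of finite simple groups, Aschbacher's theorem, bounds on representation degrees, and the descriptions of the maximal subgroups of the exceptional and low-dimensional classical groups.

### What is new

With $p$ fixed, call a section *basic, of field size $r$*, if it is $\mathrm{PSL}_2(r)$ or $\mathrm{Sz}(r)$, where $r$ is a power of $p$. We replace the induction by two independent statements.

**Theorem B.** *Let $H$ be a finite subgroup of $\mathrm{GL}_n$ over a field of characteristic $p$, and let $R\ge2$. If every basic section of $H$ has field size at most $R$, then $H$ has a law of length $O_n(R(\log R)^{O_n(1)})$. The law depends only on $n$, $p$ and $R$.*

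**Proposition C.** *Every basic section of $X(q)$ has field size $O_X(q^a)$.*

The adjoint representation embeds $X(q)$ in $\mathrm{GL}_n(\overline{\mathbb F}_p)$ with $n$ depending only on $X$. So these two statements give the upper bound in Theorem A at once.

Theorem B appears to be new. The interpretation of $a$ through $\mathrm{PSL}_2$ sections is in [BT]. What is new in Proposition C is its direct proof, which reads $a$ off the eigenvalues of Weyl group elements, with one extra lemma for orthogonal groups. We also prove the density estimate for all types at once, and both lower bounds by a single computation. The bounds themselves are not improved, apart from constants.

### Quoted results

Besides standard facts on groups of Lie type, stated where they are needed, we use two general theorems. Neither depends on the classification of finite simple groups.

**Diameter theorem** (Pyber–Szabó [PS], Breuillard–Green–Tao [BGT1]). *Every connected Cayley graph of a finite simple group $S$ of Lie type of rank $l$ has diameter at most $(\log|S|)^{O_l(1)}$.*

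**Larsen–Pink theorem** [LP, Theorem 0.2]. *For each $n$ there is $J(n)$ such that every finite subgroup $\Gamma$ of $\mathrm{GL}_n$ over a field of characteristic $p>0$ has normal subgroups $\Gamma_3\le\Gamma_2\le\Gamma_1$ with these properties:*

- *$[\Gamma:\Gamma_1]\le J(n)$;*
- *$\Gamma_1/\Gamma_2$ is a direct product, possibly empty, of finite simple groups of Lie type in characteristic $p$;*
- *$\Gamma_2/\Gamma_3$ is abelian of order prime to $p$, and $\Gamma_3$ is a $p$-group.*

The first theorem is also used in [BT]. The second is the analogue in characteristic $p$ of Jordan's theorem. It does not say which fields occur, so it gives no information about $a$.

### Conventions

The standard isomorphisms between classical groups preserve the number $q^a$. We may therefore assume that $l\ge2$ for ${}^2A_l$ and $C_l$, that $l\ge3$ and $q$ is odd for $B_l$, and that $l\ge4$ for $D_l$ and ${}^2D_l$. The four *small groups* $B_2(2)'$, $G_2(2)'$, ${}^2G_2(3)'$, ${}^2F_4(2)'$ do not affect Theorem A, and we do not count them among the $X(q)$.

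## 2. The lower bound

The leading-coefficient argument below is of a kind familiar from the study of mixed identities; see for example [BST].

**Lemma 1.** *Every law for $\mathrm{PSL}_2(r)$ has length at least $r/2$. Every law for $\mathrm{Sz}(r)$ has length at least $\sqrt{r/8}$.*

*Proof.* Write $E_{ij}$ for the matrix units. For $\mathrm{SL}_2(r)$ put
$$d=2,\qquad \theta=1,\qquad u(t)=I+tE_{21},\qquad \nu=E_{12}-E_{21}.$$
For $\mathrm{Sz}(r)$ put
$$d=4,\qquad \theta=\sqrt{2r},\qquad u(t)=I+t(E_{31}+E_{42})+t^\theta E_{41},\qquad \nu=\textstyle\sum_i E_{i,5-i}.$$
In each case the group contains $\nu$ and all $u(t)$ with $t\in\mathbb F_r$ (see [BGT2, Definition 3.1]). Also $u(s)u(t)=u(s+t)$, and $u(t)$ has leading term $t^\theta E_{d1}$.

Put $g_1=I$, $g_2=\nu$, $g_3=u(1)\nu$. For $i\ne j$, the matrix $g_i^{-1}g_j$ is one of $\nu^{\pm1}$, $u(1)\nu$, $\nu^{-1}u(-1)$, $\nu^{-1}u(\pm1)\nu$. Each has top right entry $\pm1$, so
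$$E_{d1}\,g_i^{-1}g_j\,E_{d1}=\pm E_{d1}.\tag{1}$$

Consider the free product of three groups $\langle c_i\rangle$ of order $p$. The homomorphism to $\mathbb Z/p$ sending each $c_i$ to $1$ has free kernel, by Kurosh's theorem. The elements $c_1c_2^{-1}$ and $c_1c_3^{-1}$ lie in this kernel and do not commute, so they freely generate a free group. Thus a law $w$ gives a normal form
$$w(c_1c_2^{-1},c_1c_3^{-1})=c_{i_1}^{e_1}\cdots c_{i_k}^{e_k},\qquad 1\le k\le2|w|,\quad 0<e_j<p,\quad i_j\ne i_{j+1}.$$

Substitute $g_iu(t)g_i^{-1}$ for $c_i$. By (1), the result is a matrix polynomial in $t$ of degree $k\theta$, with leading coefficient $\pm e_1\cdots e_k\,g_{i_1}E_{d1}g_{i_k}^{-1}$. This coefficient has rank one, so the polynomial is nonzero modulo scalar matrices. Since $w$ is a law, the polynomial vanishes modulo scalar matrices at every $t\in\mathbb F_r$. Hence $r\le k\theta\le2|w|\theta$. ∎

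**Lemma 2.** *If $X\ne{}^2B_2$, then $\mathrm{PSL}_2(q^a)$ is a section of $X(q)$.*

*Proof.* As in [BT], we use standard subgroups. Only their existence is needed. See [KL, §2.9 and Chapter 4] for the classical groups, and [W, Chapter 4] and [LSS, Table 5.1] for the exceptional ones.

Restriction of scalars gives $\mathrm{SL}_2(q^a)\le\mathrm{Sp}_{2a}(q)$. The latter group lies in $\mathrm{SL}_n(q)$ and $\mathrm{SU}_n(q)$ for $n\ge2a$, and in $\Omega^+_{2a+2}(q)$ for even $q$. This covers $A_l$, ${}^2A_l$ and $C_l$, and also $D_l$ for even $q$.

In the other classical cases $a$ is even, and restriction of scalars gives
$$\mathrm{PSL}_2(q^a)\cong\Omega_4^-(q^{a/2})\le\Omega_{2a}^-(q).$$
The natural quadratic space either has dimension $2a$ and minus type, or has larger dimension and so contains such a subspace.

The groups $G_2(q)$ and ${}^3D_4(q)$ contain root subgroups generating $\mathrm{SL}_2(q)$ and $\mathrm{SL}_2(q^3)$ respectively. We have $\mathrm{PSL}_2(q)\le{}^2G_2(q)$ and $\mathrm{Sp}_4(q)\le{}^2F_4(q)$. Both $E_6(q)$ and ${}^2E_6(q)$ contain $F_4(q)$, which has a section $B_4(q)$. Finally, $E_8(q)$ has a section $E_7(q)$, which has a section $\mathrm{PSL}_2(q^7)$ coming from the subsystem $A_1^7$. ∎

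Lemmas 1 and 2 prove the lower bounds of Theorem A, in the explicit forms $q^a/2$ and $\sqrt{q/8}$.

## 3. Tori

Write $X(q)=\mathbf G^F/Z(\mathbf G^F)$, where $\mathbf G$ is a simply connected simple algebraic group of rank $l$ and $F$ is a Steinberg endomorphism. Let $W$ be the Weyl group. Let $\Lambda$ be the character lattice of a maximal torus, with a $W$-invariant Euclidean norm. Put $Q=\sqrt q$ for the Suzuki and Ree types, and $Q=q$ otherwise.

We use the following standard facts; see [C, Chapter 3] or [MT, §§14, 22, 25, 26].

- The type $X$ determines an isometry $\phi$ of $\Lambda\otimes\mathbb R$ normalising $W$. Its order is the order $1$, $2$ or $3$ of the twist.
- On the character lattice of an $F$-stable maximal torus $\mathbf T$, identified with $\Lambda$, the map $F$ acts as $Q\tau$ for some $\tau\in W\phi$. Every $\tau\in W\phi$ occurs.
- The finite group $T_\tau=\mathbf T^F$ has character group $\Lambda/(Q\tau-1)\Lambda$. Its order is $\chi_\tau(Q)$, where $\chi_\tau$ is the characteristic polynomial of $\tau$.
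- Every element of $\mathbf G^F$ of order prime to $p$ lies in an $F$-stable maximal torus.
- An element of $\mathbf T$ at which no root takes the value $1$ is *regular*: it lies in no other maximal torus.

The description of the character group shows that
$$\tau^c=1\quad\Longrightarrow\quad\text{the exponent of }T_\tau\text{ divides }Q^c-1.\tag{2}$$

**Lemma 3.** *For $G=X(q)$ there is a positive integer $b=O_X(q^a)$ such that at least $|G|/(2|W|)$ nonidentity elements of $G$ satisfy $g^b=1$.*

*Proof.* For bounded $q$ take $b=|G|$. So assume that $q$ is large.

If $X\ne{}^2A_2$, take $\tau=\phi$ and $b=Q^c-1$, where $c$ is the order of $\phi$. The table shows that $Q^c\le q^a$. If $X={}^2A_2$, take $\tau=-1$ and $b=q+1$. In both cases the exponent of $T=T_\tau$ divides $b$.

Let $\alpha$ be a root whose restriction to $T$ has order $k$. Then $k\alpha=(Q\tau-1)\lambda$ for some nonzero $\lambda\in\Lambda$, so
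$$k\|\alpha\|\ge(Q-1)\|\lambda\|.$$
Hence the index $k$ of the kernel of $\alpha$ in $T$ tends to infinity with $q$. For large $q$, at least half of the elements of $T$ are therefore regular.

The torus $\mathbf T$ has at least $|\mathbf G^F|/(|W||T|)$ conjugates under $\mathbf G^F$, and no two of them share a regular element. So a proportion at least $1/(2|W|)$ of $\mathbf G^F$ consists of regular solutions of $g^b=1$. These are not central. Take their images in $G$. ∎

## 4. Laws for linear groups

Lemmas 4 and 5 are the commutator and random walk methods of [KT], also used in [BT]. We include proofs. In both lemmas $K$ is a free group of finite rank $k\ge2$, and length refers to a fixed basis $x_1,\dots,x_k$.

**Lemma 4.**

1. *If $u,v\in K$ are nontrivial, then $[u,v^z]\ne1$ for some $z\in\{1,x_1,x_2\}$.*
2. *Given $M$ nontrivial elements of $K$ of length at most $L$, some nontrivial element of length at most $4M^2(L+2)$ lies in the normal closure of each of them.*

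*Proof.* (1) The centraliser $C$ of $u$ is infinite cyclic, and it is the centraliser of each of its nontrivial elements. If $v,v^{x_1},v^{x_2}\in C$, then $x_1$ and $x_2$ normalise $C$. Their squares then centralise $C$, so they lie in $C$ and commute. This is false.

(2) Repeat elements until their number is $2^{\lceil\log M\rceil}$. Pair them off, replace each pair by a commutator from (1), and iterate. Each round multiplies the quantity (maximum length $+\,2$) by at most $4$. ∎

**Lemma 5.** *Let $S$ be a finite group whose connected Cayley graphs all have diameter at most $D$. Let $\mathcal E\subseteq S\setminus\{1\}$ satisfy $|\mathcal E|\ge\delta|S|$, where $\delta>0$. Then there are $O_{k,\delta}(\log|S|)$ nontrivial elements of $K$, of length $O_k(D^2\log|S|)$, such that every epimorphism $K\to S$ sends one of them into $\mathcal E$.*

*Proof.* Fix an epimorphism, and let $K$ act through it on $\ell^2(S)$ by translation. Put
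$$P=\frac12+\frac1{4k}\sum_s s,$$
where $s$ runs over the $2k$ elements $x_i^{\pm1}$. This operator is positive semidefinite.

Let $f$ be a unit vector of mean zero. The average of $\|gf-f\|^2$ over $g\in S$ is $2$. By the triangle inequality, some $s$ has $\|sf-f\|^2\ge2/D^2$. Therefore
$$\langle(1-P)f,f\rangle=\frac1{8k}\sum_s\|sf-f\|^2\ge\frac1{4kD^2}.$$
For $L=\lceil4kD^2\ln(2|S|)\rceil$, the norm of $P^L$ on vectors of mean zero is thus at most $1/(2|S|)$. So the endpoint of an $L$-step lazy random walk on $K$ maps to any given element of $S$ with probability at least $1/(2|S|)$. It maps into $\mathcal E$ with probability at least $\delta/2$.

Take $M$ independent walks. There are at most $|S|^k$ epimorphisms. The probability that some epimorphism sends no endpoint into $\mathcal E$ is at most $|S|^ke^{-\delta M/2}$, which is less than $1$ once $M>2k\delta^{-1}\ln|S|$. Fix a successful outcome and discard the trivial endpoints, which never map into $\mathcal E$. ∎

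**Proof of Theorem B.** The idea is to construct the law inside one fixed subgroup $K$ of finite index in $\mathcal F$. Its map to each simple factor that arises will be trivial or onto, so only generating tuples need attention.

*Step 1: the simple groups that can occur.* Let $\mathcal S$ consist of the four small groups and all $Y(q_0)$ of characteristic $p$ with rank at most $\max(8,2n+1)$ and $q_0^{a(Y,p)}\le R$. It has $O_n(\log R)$ members, each of order at most $R^{O_n(1)}$.

Every section $Y(q_0)$ of $H$ of characteristic $p$ belongs to $\mathcal S$. Indeed, it is a Suzuki group or Lemma 2 applies, so it has a basic section of field size $q_0^{a(Y,p)}$. This number is therefore at most $R$. For the rank, note that a classical group of rank $l\ge 2$ contains the unitriangular group of $\mathrm{SL}_{\lfloor l/2\rfloor}(p)$, which has nilpotency class $\lfloor l/2\rfloor-1$. The Sylow $p$-subgroups of $H$ are conjugate to unitriangular groups, so they have class at most $n-1$. Thus $l\le2n+1$.

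*Step 2: the word.* Let $K$ be the intersection of all subgroups of $\mathcal F$ of index at most $J(n)$. It is normal and of finite index, so it is free of finite rank at least $2$. Fix a basis, depending only on $n$.

For each $S\in\mathcal S$, Lemma 3 gives $b_S=O_n(R)$ such that $\mathcal E_S=\{g\ne1:g^{b_S}=1\}$ has density $\Omega_n(1)$ in $S$. For a small group take $b_S=|S|$. Apply Lemma 5 to $\mathcal E_S$, using the diameter theorem, and raise the resulting elements to the power $b_S$.

As $S$ varies, this gives $O_n((\log R)^2)$ nontrivial elements of $K$, each of length $O_n(R(\log R)^{O_n(1)})$. Every epimorphism from $K$ to a member of $\mathcal S$ kills one of them. Lemma 4(2) now gives a single nontrivial $w_0\in K$, of length $O_n(R(\log R)^{O_n(1)})$, that is killed by all these epimorphisms.

Using Lemma 4(1), put $w_{i+1}=[w_i,w_i^{z_i}]\ne1$ for $0\le i<n$. As a word in $x$ and $y$, the element $w_n$ has length $O_n(R(\log R)^{O_n(1)})$.

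*Step 3: $w_n$ is a law.* Let $\pi:\mathcal F\to H$ be a homomorphism, and apply the Larsen–Pink theorem to $\Gamma=\pi(\mathcal F)$. Since $\pi^{-1}(\Gamma_1)$ has index at most $J(n)$, the group $\pi(K)$ is a normal subgroup of $\Gamma_1$. So the map from $K$ to each simple factor of $\Gamma_1/\Gamma_2$ is trivial or onto. These factors belong to $\mathcal S$, so in either case the map kills $w_0$.

Hence $\pi(w_0)\in\Gamma_2$, and $\pi(w_i)$ lies in the $i$-th derived subgroup of $\Gamma_2$. As $\Gamma_2/\Gamma_3$ is abelian and $\Gamma_3$ has class at most $n-1$, we get $\pi(w_n)=1$. ∎

## 5. The basic sections of $X(q)$

Tori will prove Proposition C in all but one case. They cannot do everything, since $B_l$ and $C_l$ have the same Weyl group but may have different values of $a$. The next lemma handles the remaining case.

**Lemma 6.** *Let $q$ and $m$ be odd, with $r=q^m$ sufficiently large in terms of $n$. If $S=\mathrm{PSL}_2(r)$ is a section of the orthogonal group of a nondegenerate $n$-dimensional space $V$ over $\mathbb F_q$, then $n\ge3m$.*

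*Proof.* Choose a minimal subgroup $\Gamma\le\mathrm O(V)$ with an epimorphism onto $S$. By minimality, every proper normal subgroup of $\Gamma$ lies in the kernel. Hence $\Gamma$ is perfect and, as $r$ is large, has no nontrivial quotient of order at most $\max(J(n),n!)$. In the Larsen–Pink theorem we therefore have $\Gamma_1=\Gamma$. Since $\Gamma$ has a unique maximal normal subgroup, $\Gamma/\Gamma_2\cong S$.

Let $V'$ be the direct sum of the composition factors of the $\Gamma$-module $\overline V=V\otimes\overline{\mathbb F}_p$. The kernel of the action on $V'$ is the largest normal $p$-subgroup of $\Gamma$, which is $\Gamma_3$. The abelian $p'$-group $\Gamma_2/\Gamma_3$ splits $V'$ into at most $n$ weight spaces. The group $\Gamma$ permutes these, necessarily trivially, so $\Gamma_2/\Gamma_3$ is central in $\Gamma/\Gamma_3$.

For $r>9$, every perfect central extension of $\mathrm{PSL}_2(r)$ is a quotient of $\mathrm{SL}_2(r)$ [KL, §5.1]. So the composition factors of $\overline V$ are $\mathrm{SL}_2(r)$-modules, and they are not all trivial.

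Write $q=p^e$. By the Brauer–Nesbitt case of Steinberg's tensor product theorem [KL, §5.4], the irreducible $\overline{\mathbb F}_p\mathrm{SL}_2(r)$-modules are, without repetition,
$$\bigotimes_{i\in\mathbb Z/em}(\mathrm{Sym}^{\lambda_i})^{(p^i)},\qquad 0\le\lambda_i\le p-1.$$
Here $\mathrm{Sym}^\lambda$ is a symmetric power of the natural module, and the superscript is a Frobenius twist. All these modules are self-dual. Twisting by the $q$-th power map shifts $(\lambda_i)$ cyclically by $e$ places. It preserves multiplicities in $\overline V$, because $V$ is defined over $\mathbb F_q$.

Take a nontrivial composition factor $M$, of multiplicity $\mu$. Let $k$ be the size of its orbit under this shift, and write $m=kt$. The sequence $(\lambda_i)$ consists of $t$ copies of one block, so $\dim M=d^t$ for an integer $d\ge2$. Thus
$$n\ge\mu kd^t\ge\mu kdt=\mu dm.$$
It remains to show that $\mu$ is even when $d=2$.

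In that case $M$ is a tensor product of an odd number $t$ of two-dimensional symplectic modules, so it is symplectic. By Schur's lemma, and since $p$ is odd, $M$ has no nonzero invariant symmetric form.

Let $U$ be an irreducible submodule of $\overline V$. If $U$ is nondegenerate, then $U\not\cong M$, and we pass to $U^\perp$. Otherwise $U$ is totally isotropic and $\overline V/U^\perp\cong U^*\cong U$, and we pass to $U^\perp/U$. Either step gives a smaller nondegenerate orthogonal module and removes zero or two copies of $M$. Repeating until nothing remains shows that $\mu$ is even. ∎

**Proof of Proposition C.** Let $S$ be a basic section of $X(q)$, of field size $r$. We may assume that $r>q^a$ and that $r$ is sufficiently large in terms of $X$.

The group $\mathrm{PSL}_2(r)$ has elements of orders $(r\pm1)/\gcd(2,r-1)$. The group $\mathrm{Sz}(r)$ has elements of orders $r-1$ and $r\pm\sqrt{2r}+1$, and the last two numbers have product $r^2+1$. Each of these elements lifts to an element of $\mathbf G^F$ of order prime to $p$. So each of these orders divides the exponent of some $T_\tau$.

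In particular, $(r-1)/\gcd(2,r-1)$ divides the exponent of $T_\sigma$ for some $\sigma\in W\phi$. Hence $r-1\le2\chi_\sigma(Q)\le2(Q+1)^l$. This settles the Suzuki and Ree types, for which $Q^l=q^a$. For the other types $Q=q$, the polynomials $\chi_\tau$ have integer coefficients, and we shall reach a contradiction.

*Step 1: from integers to polynomials.* Write $q=p^e$ and $r=p^f$, and let $N=|\langle W,\phi\rangle|$. By (2),
$$p^{\gcd(f,eN)}-1=\gcd(r-1,q^N-1)\ge(r-1)/2>\sqrt r-1.$$
So $f$ divides $eN$. Put $s=p^{\gcd(e,f)}$, and write $r=s^m$ and $q=s^j$. Then $\gcd(j,m)=1$, $m\mid N$ and $j<m$. Thus $j$ and $m$ are bounded, and $s$ is large.

The element orders give $s^m-1\mid2\chi_\sigma(s^j)$. For suitable $\tau,\tau'\in W\phi$ they also give
$$\begin{aligned}
s^m+1&\mid2\chi_\tau(s^j)&&\text{if }S=\mathrm{PSL}_2(r),\\
s^{2m}+1&\mid\chi_\tau(s^j)\chi_{\tau'}(s^j)&&\text{if }S=\mathrm{Sz}(r).
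\end{aligned}$$
These divisibilities remain true when $s$ is replaced by an indeterminate $z$. Indeed, only finitely many pairs of integer polynomials occur, and the divisors are monic. At a large $s$, a nonzero remainder would take a nonzero value smaller in absolute value than the divisor, which is impossible.

The map $\zeta\mapsto\zeta^j$ permutes the $m$-th roots of unity, so all of them are roots of $\chi_\sigma$. Hence $m\le l$. The table gives $l\le2a$, so $q^{m/j}=r>q^a$ forces $j=1$. After interchanging $\tau$ and $\tau'$ if necessary, we have:

- (i) $r=q^m$, with $a<m\le l$;
- (ii) $\sigma$ has an eigenvalue of order $m$;
- (iii) $\tau$ has an eigenvalue of order $2m$ or $4m$;
- (iv) if $m=l$ is even, then $\tau^m=-1$.

For (iv), note that $r$ is then a square, so $S$ is not a Suzuki group and $\chi_\tau=z^m+1$.

*Step 2: the Weyl groups.* Condition (i) excludes every type with $a=l$. This disposes of $C_l$, $F_4$ and $E_7$, and of $B_l$ and ${}^2D_l$ for even $l$.

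**Types $A_l$, ${}^2A_l$, $G_2$, $E_6$, ${}^2E_6$, $E_8$.** Here $W\phi=\pm W$. Some element of $W$ has an eigenvalue of order divisible by $2m$. If $W\phi=W$, take $\tau$. Otherwise take $-\tau$ when $m$ is even, and $-\sigma$ when $m$ is odd. The order of an eigenvalue of an element of $W$ divides one of the degrees of $W$ [S, Theorem 3.4]. Now compare:

| $W$ | degrees | values of $2m$ allowed by (i) |
|---|---|---|
| $A_l$ | $2,3,\dots,l+1$ | greater than $l+1$ |
| $G_2$ | $2,6$ | $4$ |
| $E_6$ | $2,5,6,8,9,12$ | $10,12$ |
| $E_8$ | $2,8,12,14,18,20,24,30$ | $16$ |

Only $m=6$ for $W(E_6)$ survives. Then (iv) gives $-1=\tau^6\in W(E_6)$. This is false, since $W(E_6)$ has an invariant of odd degree.

**Type ${}^3D_4$.** Here $m=4$, so $\tau^8=1$ by (iv). But $\tau$ has order $3$ modulo $W$.

**Types $D_l$ and ${}^2D_l$, with $m=l$.** The coset $W\phi$ consists of the signed permutations of $l$ coordinates whose number of sign changes is even for $D_l$ and odd for ${}^2D_l$. A cycle of length $k$ contributes a factor $z^k-1$ or $z^k+1$ to the characteristic polynomial, according as its number of sign changes is even or odd.

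By (iii), $\tau$ is an $l$-cycle with an odd number of sign changes. So $X={}^2D_l$, and $l$ is odd by (i). Roots of $z^k+1$ have even order, so (ii) makes $\sigma$ an $l$-cycle with an even number of sign changes. This contradicts $\sigma\in W\phi$.

**The remaining case.** By (i), all that is left is $X=B_m$ or $X=D_{m+1}$, with $q$ odd and $m\ge3$ odd. Then $S=\mathrm{PSL}_2(q^m)$ is a section of an orthogonal group over $\mathbb F_q$ of dimension at most $2m+2<3m$. This contradicts Lemma 6. ∎

Theorem B and Proposition C give the upper bound in Theorem A, and Section 2 gives the lower bounds. The proof of Theorem A is complete.
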